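\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\vs}{\varsigma}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\hgt}{\operatorname{ht}_I}

\begin{document}

\title{Quantized branching coefficients are\\ Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Lusztig--Kato formula from the maximal torus to all Levi subgroups of all reductive groups with no factor $E_8$. The $q$-analogue of the multiplicity of a dominant character of the Levi subgroup is shown to be a single parabolic Kazhdan--Lusztig polynomial of the affine Weyl group, for arbitrary positive parameters. It follows that the stable one-dimensional sums of all nonexceptional affine types are Kazhdan--Lusztig polynomials.
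\end{abstract}

\section{Introduction}

By a theorem of Lusztig \cite{Lu1} and Kato \cite{Ka}, the $q$-analogue of the multiplicity of a dominant weight in an irreducible module $V(\lambda)$ is a Kazhdan--Lusztig polynomial of an affine Weyl group. Knop \cite{Kn} extended this to unequal parameters. When the torus is replaced by a Levi subgroup $L$, Kostant's formula still has a natural deformation $K^I_{\lambda,\mu}$, where $I$ is the set of simple roots of $L$. Broer \cite{Br} proved that it has nonnegative coefficients when $\mu$ is a dominant character of $L$.

For $GL_n$ these are the polynomials of Shimozono and Weyman \cite{SWe}, and characters of $L$ correspond to sequences of rectangles. In that case three quantizations of the Littlewood--Richardson coefficients agree. The polynomials $K^I_{\lambda,\mu}$ are one-dimensional sums \cite{SWa,Sh}. Grojnowski and Haiman \cite{GH} proved that they are also LLT polynomials, and these are parabolic Kazhdan--Lusztig polynomials by Leclerc and Thibon \cite{LT}.

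Lecouvey \cite{Le1} studied $K^I_{\lambda,\mu}$ for the other classical groups. He related their stable limits to tensor product multiplicities and conjectured that they are the stable one-dimensional sums, which was proved in \cite{LOS}. The third description was missing, and \cite{Le1} doubts that the plethystic method of type $A$ can supply it. Later, Lecouvey \cite{Le2} did obtain certain Levi branching coefficients of classical groups from plethysm, as values at $1$ of Kazhdan--Lusztig polynomials. Grojnowski and Haiman defined positive LLT series for every pair $(G,L)$. For tensor products of columns, one-dimensional sums are ordinary Lusztig $q$-analogues in most classical affine types \cite{GILL}. To our knowledge, the equality of $K^I_{\lambda,\mu}$ with a Kazhdan--Lusztig polynomial was not known for general Levi subgroups outside type $A$.

\bigskip

We prove this equality without using plethysm. Suppose that $G$ has no factor $E_8$. We attach to $L$ a weight $\vs$, which has the least possible norm among the weights of its class that are regular for $L$. Multiplying the corresponding element of Deodhar's antispherical module by a Weyl character always gives a single Kazhdan--Lusztig basis element. Its coefficients quantize all the branching coefficients from $G$ to $L$, and they are the polynomials $K^I_{\lambda,\mu}$, up to an explicit monomial, when $\mu$ is a dominant character of $L$ or when $\mu+\vs$ is dominant (Theorem \ref{main}). The same holds in $E_8$ when the half-sum of the positive roots of $L$ is a weight.

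For the classical groups we then show that these Kazhdan--Lusztig polynomials have stable limits which decompose positively in terms of those of type $A$ (Theorem \ref{stable}). This gives an LLT-type quantization, for partitions of arbitrary shape, of the tensor product multiplicities denoted $\mathfrak D$ in \cite{Le1}. For rectangles it gives all the stable one-dimensional sums (Corollary \ref{X}).

The use of $L$-regular weights and of a constant term pairing comes from \cite{GH}; see also \cite{BHMPS}. The module we work in is a decategorified form of the parabolic exotic sheaves of \cite{ACR}. What is added here is the norm argument, the existence of $\vs$ in each type, and the proof that a single basis element occurs.

Two limits should be stated. We do not prove the conjecture of Broer and Lecouvey that $K^I_{\lambda,\mu}$ is positive for \emph{every} dominant $\mu$. And in $E_8$ the weight $\vs$ does not always exist.

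\bigskip

Section 2 fixes the notation. Section 3 constructs $\vs$. The main theorem is proved in Section 4, and Section 5 treats stable limits and one-dimensional sums.

\section{Background}

\subsection{Quantized branching coefficients}

Let $G$ be a complex connected reductive group with simply connected derived group. Write $X$ for its weight lattice, $R^+$ for its positive roots, $\Sigma$ for its simple roots, $Q$ for its root lattice and $Q^+=\mathbb N R^+$. Let $W$ be the Weyl group, $\varepsilon$ its sign character and $w_0$ its longest element. Fix a $W$-invariant scalar product on $X\otimes\mathbb R$ with norm $\nm{\cdot}$. We write $\beta^+$ for the dominant weight in $W\beta$, and $s_\lambda$ for the character of $V(\lambda)$.

Let $I\subset\Sigma$, with Levi subgroup $L$, Weyl group $W_I$, positive roots $R_I^+$ and half-sum $\rho_I$. Put $S=R^+\setminus R_I^+$ and $A_I=\sum_{w\in W_I}\varepsilon(w)w$. A weight is \emph{$I$-regular} if no root of $L$ is orthogonal to it, and \emph{$I$-singular} otherwise. Let $X_I^{++}$ be the set of weights $\beta$ with $\pr{\beta}{\alpha^\vee}>0$ for all $\alpha\in I$. The linear form
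\[
\hgt(\beta)=\pr{\beta}{2\rho^\vee-2\rho_I^\vee}
\]
is $W_I$-invariant. It vanishes on $I$ and is positive on $S$.

Fix a $W$-invariant function $h$ from the roots to the positive integers. Put $v_\alpha=v^{h(\alpha)}$ and $\mathcal A=\mathbb Z[v,v^{-1}]$. For $\lambda$ dominant and $\mu\in X$, define
\[
K^I_{\lambda,\mu}=\sum_{w\in W}\varepsilon(w)\,\mathcal P^I\big(w(\lambda+\rho)-\rho-\mu\big),
\qquad
\prod_{\alpha\in S}\frac1{1-v_\alpha^2e^\alpha}=\sum_\beta\mathcal P^I(\beta)e^\beta .
\]
For $h=1$ and $q=v^2$ this is the polynomial $K^{G,I}_{\lambda,\mu}(q)$ of \cite{Le1}. For a set $U$ of positive roots put
\[
\Delta_U=\prod_{\alpha\in U}\frac{1-e^{-\alpha}}{1-v_\alpha^2e^{-\alpha}},\qquad \Delta=\Delta_{R^+},
\]
expanded in powers of the $e^{-\alpha}$. We write $[e^\beta]f$ for the coefficient of $e^\beta$ in $f$.

Suppose that $\vs\in X$ satisfies $\pr{\vs}{\alpha^\vee}=1$ for all $\alpha\in I$. Weyl's formulas for $G$ and $L$ give
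\begin{align}
K^I_{\lambda,\mu}&=[e^{\vs+\mu}]\,A_I(s_\lambda e^\vs)\,\Delta_S, \label{Kct}\\
A_I(s_\lambda e^\vs)&=\sum_\mu\,[V(\lambda):V_L(\mu)]\,A_I(e^{\vs+\mu}), \label{branch}
\end{align}
where $V_L(\mu)$ is the irreducible $L$-module of highest weight $\mu$.

\subsection{Deodhar's polynomials}

The group $\widehat W=X\rtimes W$ acts on $X\otimes\mathbb R$, with translations $t_\beta$, and permutes the hyperplanes $\pr{x}{\alpha^\vee}=k$, $k\in\mathbb Z$. Let $\mathbf a$ be the alcove $0<\pr{x}{\alpha^\vee}<1$ ($\alpha\in R^+$). Let $\ell(x)$ be the sum of the $h(\alpha)$ over the hyperplanes separating $\mathbf a$ from $x\mathbf a$. The Hecke algebra $\mathcal H$ has an $\mathcal A$-basis $(H_x)_{x\in\widehat W}$ with
\[
H_xH_y=H_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y),\qquad (H_s-v_s^{-1})(H_s+v_s)=0,
\]
where $s$ is a simple reflection and $v_s=v^{\ell(s)}$. The bar involution is given by $\overline v=v^{-1}$ and $\overline{H_x}=H_{x^{-1}}^{-1}$.

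Let $\mathcal H_I$ be the Hecke algebra of $W_I$, acting on $\mathcal A$ by $H_s\mapsto-v_s$. The antispherical module $\mathcal N=\mathcal A\otimes_{\mathcal H_I}\mathcal H$ has a basis $N_x=1\otimes H_x$, where $x$ is minimal in $W_Ix$. It inherits the bar involution. For each such $y$ there is a unique bar-invariant element
\[
\underline N_y=\sum_x n_{x,y}N_x\ \in\ N_y+\sum_x v\mathbb Z[v]N_x ,
\]
and $n_{x,y}=0$ unless $x\le y$ in the Bruhat order, with $n_{y,y}=1$. The $n_{x,y}$ are Deodhar's parabolic Kazhdan--Lusztig polynomials \cite{De}, normalized as in \cite{So}. The construction is the same for unequal parameters (cf.\ \cite{Lu3}). When $h$ is constant they have nonnegative coefficients \cite{KT}.

\begin{lemma}\label{bruhat}
If $x\le y$, then $x(0)\in y(0)+Q$ and $\nm{x(0)}\le\nm{y(0)}$. If the norms are equal, then $x(0)\in y(0)+Q^+$.
\end{lemma}

\begin{proof}
We may assume $x=ry$, where $r$ is the reflection in a hyperplane $\pr{\cdot}{\alpha^\vee}=k$, $\alpha\in R^+$, separating $\mathbf a$ from $y\mathbf a$. Put $m=\pr{y(0)}{\alpha^\vee}$. Then $m\ge k\ge1$ or $m\le k\le0$. We have $x(0)=y(0)-(m-k)\alpha$ and $\nm{x(0)}^2=\nm{y(0)}^2-k(m-k)\nm\alpha^2$. The lemma follows.
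\end{proof}

\bigskip

We use the Bernstein presentation \cite{Lu2}. There is an algebra embedding $\mathcal A[X]\to\mathcal H$, $e^\beta\mapsto Y^\beta$, with $Y^\beta=H_{t_\beta}$ for $\beta$ antidominant. For $\alpha\in\Sigma$ and $s=s_\alpha$,
\begin{equation}\label{bern}
H_sY^\beta=Y^{s\beta}H_s+(v_s^{-1}-v_s)\frac{Y^\beta-Y^{s\beta}}{1-Y^\alpha}.
\end{equation}
The elements $z_\lambda=s_\lambda(Y)$ are central. Let $\flat$ be the $\mathcal A$-linear anti-involution $H_x\mapsto H_{x^{-1}}$, and put $\lambda^*=-w_0\lambda$.

\begin{lemma}\label{centre}
We have $\overline{z_\lambda}=z_\lambda$ and $z_\lambda^\flat=z_{\lambda^*}$.
\end{lemma}

\begin{proof}
For $\beta$ antidominant, lengths add on both sides of $w_0t_{-\beta}=t_{-w_0\beta}w_0$. Hence $H_{t_{-\beta}}=H_{w_0}^{-1}Y^{-w_0\beta}H_{w_0}$. This gives
\[
(Y^\beta)^\flat=H_{w_0}^{-1}Y^{-w_0\beta}H_{w_0},\qquad \overline{Y^\beta}=H_{w_0}^{-1}Y^{w_0\beta}H_{w_0},
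\]
first for $\beta$ antidominant and then, by multiplicativity, for all $\beta$. It remains to use that $z_\lambda$ and $z_{\lambda^*}$ are central.
\end{proof}

\section{Minimal weights}

\subsection{Definition and the classical groups}

\begin{definition}
A weight $\vs\in X$ is \emph{minimal} for $I$ if
\begin{enumerate}
\item[(i)] $\pr{\vs}{\alpha^\vee}=1$ for all $\alpha\in I$;
\item[(ii)] every $I$-regular $\delta\in\vs+Q$ satisfies $\nm\delta\ge\nm\vs$;
\item[(iii)] if equality holds in (ii), then $\hgt(\delta)\le\hgt(\vs)$.
\end{enumerate}
\end{definition}

The central component of a weight is constant on $\vs+Q$, and the simple factors of $G$ are mutually orthogonal. So the existence of a minimal weight can be checked one simple factor at a time.

Let $G$ be $GL_n$, $Spin_{2n+1}$, $Sp_{2n}$ or $Spin_{2n}$, with the usual coordinates. Up to a diagram automorphism, $I$ cuts the coordinates into consecutive blocks of type $A$, possibly followed by one block of type $B_m$, $C_m$ or $D_m$. Let $\mathcal C=(\mathbb Z+\frac12)^n$ for $Spin_{2n+1}$ and $\mathcal C=\mathbb Z^n$ otherwise. Define $\vs\in\mathcal C$ as follows. On a block of type $A$ and size $a$ it is
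\begin{equation}\label{sig}
\Big(\frac{a-1}2+c,\ \frac{a-3}2+c,\ \dots,\ \frac{1-a}2+c\Big),
\end{equation}
where $c\in\{0,\frac12\}$ is determined by $\mathcal C$. On the block of type $B_m$, $C_m$ or $D_m$ it is the half-sum of the positive roots.

\begin{proposition}\label{classical}
This weight $\vs$ is minimal for $I$.
\end{proposition}

\begin{proof}
Condition (i) is clear, and $\vs+Q\subset\mathcal C$. An $I$-regular element of $\mathcal C$ has distinct entries in each block of type $A$. In the remaining block its entries have distinct absolute values, which are nonzero in types $B$ and $C$. So $\vs$ has the least norm among these elements. Up to $W_I$, the others of the same norm are obtained by replacing $c=\frac12$ by $-\frac12$ in some blocks. For $GL_n$ this changes the class modulo $Q$. For the other groups it does not increase $\hgt$, because the coordinates of $2\rho^\vee-2\rho_I^\vee$ are nonnegative.
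\end{proof}

\subsection{The exceptional groups}

Now let $G$ be semisimple. Define
\[
e(G,I)=\min\{\nm\eta^2\mid \eta\perp I,\ \rho_I+\eta\in X\}.
\]
The set is nonempty, since it contains the value for $\eta=\rho-\rho_I$. Every $I$-regular weight is $W_I$-conjugate to some $\rho_I+\nu+\eta'$, where $\eta'\perp I$ and $\nu$ is a dominant weight of the root system spanned by $I$.

Suppose $\nu\ne0$, and choose $\alpha\in I$ with $\pr{\nu}{\alpha^\vee}\geq1$. Let $\omega$ be the corresponding fundamental weight of that root system. Fundamental weights have nonnegative scalar products and $\nm\omega^2\ge\nm\alpha^2/4$. Therefore
\begin{equation}\label{cost}
\nm{\rho_I+\nu+\eta'}^2\ \ge\ \nm{\rho_I}^2+\tfrac34\nm\alpha^2+\nm{\eta'}^2 .
\end{equation}

\begin{lemma}\label{crit}
If $e(G,I)\le\frac34\nm\alpha^2$ for all $\alpha\in I$, then a minimal weight exists. This applies in particular when $\rho_I\in X$.
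\end{lemma}

\begin{proof}
Among the $\eta$ realizing $e(G,I)$, choose one with $\hgt(\eta)$ maximal, and put $\vs=\rho_I+\eta$. Since $2\rho_I\in X$, the vector $-\eta$ also realizes the minimum. So $\hgt(\vs)\ge0$. Conditions (ii) and (iii) hold for the weights with $\nu=0$ by the choice of $\eta$. For $\nu\neq0$, condition (ii) follows from (\ref{cost}), and equality forces $\eta'=0$, hence $\hgt(\delta)=0$.
\end{proof}

\begin{proposition}\label{exist}
If $G$ has no factor $E_8$, every $I\subset\Sigma$ has a minimal weight.
\end{proposition}

\begin{proof}
By Proposition \ref{classical} we may assume $G$ exceptional. We use Bourbaki's numbering, with fundamental weights $\omega_j$. Let $J$ be the set of nodes outside $I$; if $J$ is empty then $e(G,I)=0$. For $j\in J$, let $G_j$ be the simply connected group obtained by deleting the node $j$. A vector $\eta$ for $G_j$ becomes one for $G$ after adding $t\omega_j$ for a suitable $t\in[-\frac12,\frac12]$. Hence
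\begin{equation}\label{step}
e(G,I)\le e(G_j,I)+\tfrac14\nm{\omega_j}^2 .
\end{equation}
Let the roots of a simply laced system have squared norm $2$. Formula (\ref{sig}) gives, for all $I$,
\[
e(A_1,I)=0,\qquad e(A_{n-1},I)\le \frac n{16},\qquad e(D_n,I)\le\frac{n-2}4\quad(n\ge4).
\]
For $A_{n-1}$ one projects orthogonally to $(1,\dots,1)$. For $D_n$ with no block $D_m$, one uses the better of the classes $\mathbb Z^n$ and $(\mathbb Z+\frac12)^n$.

\emph{Type $E_6$.} For $j\in\{1,6\}$, $j=2$ and $j\in\{3,5\}$, the bound (\ref{step}) is respectively $\frac34+\frac13$, $\frac38+\frac12$ and $\frac5{16}+\frac56$. For $J=\{4\}$ it is $\frac32$. So $e(E_6,I)\le\frac32$ and Lemma \ref{crit} applies.

\emph{Type $E_7$.} The squared norms of $\rho_I$ and of all weights lie in $\frac12\mathbb Z$, so it suffices to show $e(E_7,I)<2$. For $j=1,2,3,6,7$ the bound (\ref{step}) is respectively
\[
1+\tfrac12,\qquad \tfrac7{16}+\tfrac78,\qquad \tfrac38+\tfrac32,\qquad \tfrac34+1,\qquad \tfrac32+\tfrac38 .
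\]
For $J=\{4\}$ and $J=\{5\}$ we have $\rho_I=\rho-4\omega_4$ and $\rho_I=\rho-5\omega_5$, which lie in $X$. For $J=\{4,5\}$ we have $\nm{\rho_I}^2=\frac92$, and the weight $\rho-2\omega_4-3\omega_5$ has squared norm $6$.

\emph{Type $G_2$.} Let short roots have squared norm $1$. The fundamental weights have squared norms $1$ and $3$, so $e(G_2,I)\le\frac34$.

\emph{Type $F_4$.} Let short roots have squared norm $1$. All weights have integral squared norm, and $\nm{\omega_j}^2=2,6,3,1$ for $j=1,2,3,4$. In this normalization $e(C_3,I)\le\frac14$ and $e(B_3,I)\le\frac12$; for $B_3$ with no block $B_m$ we again use the better class. So $e(F_4,I)\le\frac34$ if $J$ contains $1$ or $4$. The same bound holds for $J=\{3\}$. For $J=\{2,3\}$, taking $j=3$ gives $e(F_4,I)<1$. Since $\nm{\rho_I}^2=\frac34$, this forces $e(F_4,I)=\frac14$.

There remains $J=\{2\}$. Here $\nm{\rho_I}^2=\frac32$, and $\vs=\rho_I+\frac12\omega_2$ is a weight of squared norm $3$. Conditions (ii) and (iii) are clear for the weights with $\nu=0$. By (\ref{cost}) and integrality, a weight with $\nu\ne0$ has squared norm at least $3$. In case of equality, $\eta'$ is a multiple of $\omega_2$ shorter than $\frac12\omega_2$. So $\vs$ is minimal.
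\end{proof}

\bigskip

\noindent\textbf{Remark:} Take $G=E_8$ and $J=\{4\}$. A weight satisfying (i) has squared norm at least $\nm{\rho_I}^2+\frac{15}2$. But $\rho_I+\frac12\alpha_2$ is an $I$-regular weight of squared norm $\nm{\rho_I}^2+\frac32$. So there is no minimal weight in this case.

\section{A parabolic Lusztig--Kato formula}

\subsection{The polynomial representation}

Put $C=\sum_{w\in W}v^{\ell(w_0)-\ell(w)}H_w$. This element is bar-invariant, and $H_sC=v_s^{-1}C$ for every simple reflection $s$ of $W$. For $\gamma\in X$, let $m_\gamma$ and $w_\gamma$ be the shortest and the longest element of $t_\gamma W$. The left ideal $\mathcal HC$ has the basis
\[
M_\gamma=H_{m_\gamma}C=\sum_{x\in t_\gamma W}v^{\ell(w_\gamma)-\ell(x)}H_x .
\]
For $\alpha\in\Sigma$ and $s=s_\alpha$, the usual formulas for the spherical module read
\begin{equation}\label{HM}
H_sM_\gamma=\begin{cases}
M_{s\gamma}&\text{if }\pr\gamma{\alpha^\vee}>0,\\
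v_s^{-1}M_\gamma&\text{if }\pr\gamma{\alpha^\vee}=0,\\
M_{s\gamma}+(v_s^{-1}-v_s)M_\gamma&\text{if }\pr\gamma{\alpha^\vee}<0 .
\end{cases}
\end{equation}
We identify $\mathcal A[X]$ with $\mathcal HC$ by $f\mapsto f(Y)C$. Relation (\ref{bern}) becomes
\begin{equation}\label{DL}
(H_s-v_s^{-1})f=v_s^{-1}\,\frac{1-v_s^2e^{-\alpha}}{1-e^{-\alpha}}\,(sf-f).
\end{equation}
In particular $H_s^{\pm1}e^\gamma$ is supported on the segment $[\gamma,s\gamma]$. So these operators preserve the span of the monomials in any ball centred at $0$. Put
\[
d(\gamma)=\sum_{\alpha\in R^+,\ \pr\gamma{\alpha^\vee}>0}h(\alpha).
\]

\begin{lemma}\label{tri}
The polynomial $M_\gamma-v^{-d(\gamma)}e^\gamma$ is supported on weights of $\gamma+Q$ of norm less than $\nm\gamma$.
\end{lemma}

\begin{proof}
If $\gamma$ is antidominant, then $m_\gamma=t_\gamma$ and $M_\gamma=e^\gamma$. If $\alpha\in\Sigma$ and $\pr\gamma{\alpha^\vee}<0$, then $M_{s\gamma}=H_s^{-1}M_\gamma$ and $d(s\gamma)=d(\gamma)+h(\alpha)$. Moreover
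\[
H_s^{-1}e^\gamma=v_s^{-1}e^{s\gamma}+(v_s^{-1}-v_s)(e^{\gamma+\alpha}+\dots+e^{s\gamma-\alpha}).
\]
The lemma follows by induction on $d(\gamma)$.
\end{proof}

\bigskip

Define a symmetric bilinear form on $\mathcal A[X]$ by $\{f,g\}=[e^0]\,fg\Delta$.

\begin{lemma}\label{orth}
The operators $H_{s_\alpha}$, $\alpha\in\Sigma$, are self-adjoint for this form. If $\nm\delta<\nm\gamma$, then $\{M_\gamma,e^\delta\}=0$.
\end{lemma}

\begin{proof}
By (\ref{DL}),
\[
\{(H_s-v_s^{-1})f,g\}=v_s^{-1}[e^0]\,(sf-f)\,g\,\Delta_{R^+\setminus\{\alpha\}}.
\]
The last factor is $s$-invariant, so this is symmetric in $f$ and $g$.

We can write $M_\gamma=Te^{\gamma^-}$, where $\gamma^-\in W\gamma$ is antidominant and $T$ is a product of operators $H_s^{-1}$. Moving $T$ to the other side reduces the second claim to the case $\gamma=\gamma^-$. If $\{e^{\gamma^-},e^\delta\}\ne0$, then $\delta\in-\gamma^-+Q^+$. As $-\gamma^-$ is dominant, this implies $\nm\delta\ge\nm\gamma$.
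\end{proof}

\bigskip

Let $p:\mathcal A[X]\to\mathcal N$ be the map $f\mapsto1\otimes f(Y)C$. For $\alpha\in I$ it satisfies $p(H_sf)=-v_s\,p(f)$. By (\ref{DL}) it kills every $s$-invariant $f$. Hence $p(wf)=\varepsilon(w)p(f)$ for $w\in W_I$, and $p(e^\gamma)=0$ when $\gamma$ is $I$-singular.

For $\beta\in X_I^{++}$, every $x\in t_\beta W$ is minimal in $W_Ix$. We put
\begin{equation}\label{E}
E_\beta=p(M_\beta)=\sum_{x\in t_\beta W}v^{\ell(w_\beta)-\ell(x)}N_x .
\end{equation}
It follows from (\ref{HM}) that
\begin{equation}\label{pM}
p(M_{w\beta})=\varepsilon(w)v^{\ell(w)}E_\beta\quad(w\in W_I),\qquad
p(M_\gamma)=0\quad(\gamma\ I\text{-singular}).
\end{equation}
Thus the $E_\beta$ form a basis of the image of $p$. We write $[E_\beta]F$ for the coordinates of $F$ in this basis. By (\ref{E}), $[E_\beta]F$ is also the coefficient of $N_{w_\beta}$ in $F$.

\subsection{Extremal weights}

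\begin{definition}
A weight $\beta\in X_I^{++}$ is \emph{extremal} if every $I$-regular weight $\delta\in\beta+\mathbb NS$ other than $\beta$ satisfies $\nm\delta>\nm\beta$.
\end{definition}

\begin{proposition}\label{coef}
If $\beta$ is extremal, then for all $f\in\mathcal A[X]$,
\[
[E_\beta]\,p(f)=v^{d(\beta)}\,[e^\beta]\,A_I(f)\,\Delta_S .
\]
\end{proposition}

\begin{proof}
Put $\varphi(f)=[e^\beta]A_I(f)\Delta_S$. Let $s=s_\alpha$ with $\alpha\in I$. The polynomial $(H_s+v_s)f$ is killed by $H_s-v_s^{-1}$. It is therefore $s$-invariant by (\ref{DL}), and is killed by $A_I$. So $\varphi(H_sf)=-v_s\varphi(f)$, and $\varphi$ obeys the same straightening rules (\ref{pM}) as $p$. It suffices to prove that
\[
\varphi(M_\gamma)=v^{-d(\beta)}\delta_{\beta,\gamma}\qquad\text{for }\gamma\in X_I^{++}.
\]

Suppose first that $\nm\gamma\le\nm\beta$. By Lemma \ref{tri}, $A_I(M_\gamma)$ is supported on $I$-regular weights of norm at most $\nm\beta$. The series $\Delta_S$ is supported on $-\mathbb NS$ and has constant term $1$. Since $\beta$ is extremal, we get $\varphi(M_\gamma)=[e^\beta]A_I(M_\gamma)$. By Lemma \ref{tri} again, this is $v^{-d(\beta)}\delta_{\beta,\gamma}$.

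Suppose now that $\nm\gamma>\nm\beta$. As $\Delta_S$ is $W_I$-invariant, we have $\varphi(f)=\{f,g\}$ with
\[
g=A_I(e^{-\beta})\prod_{\alpha\in R_I^+}\frac{1-v_\alpha^2e^{-\alpha}}{1-e^{-\alpha}} .
\]
By Weyl's formula for $L$, $g$ is a Laurent polynomial. The numerator and the denominator of the product have the same Newton polytope. Hence $g$ has the same Newton polytope as $A_I(e^{-\beta})$, and all its weights have norm at most $\nm\beta$. Lemma \ref{orth} gives $\varphi(M_\gamma)=0$.
\end{proof}

\bigskip

The weight $\vs+\mu$ is in general far from dominant. The next lemma shows that it is extremal all the same.

\begin{lemma}\label{ext}
Let $\vs$ be minimal and let $\mu$ be a dominant weight of $L$. Then $\beta=\vs+\mu$ is extremal in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu$ is dominant for $G$ and fixed by $W_I$;
\item[(b)] $\vs+\mu$ is dominant for $G$.
\end{enumerate}
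\end{lemma}

\begin{proof}
In case (b), adding a nonzero element of $Q^+$ to $\beta$ increases its norm.

In case (a), suppose that $\delta\in\beta+\mathbb NS$ is $I$-regular, with $\delta\ne\beta$ and $\nm\delta\le\nm\beta$. Since $\mu\perp I$, the weight $\delta-\mu\in\vs+Q$ is $I$-regular too. Since $\mu$ is dominant, $(\delta,\mu)\ge(\beta,\mu)$. Therefore
\[
\nm{\delta-\mu}^2=\nm\delta^2-2(\delta,\mu)+\nm\mu^2\le\nm{\beta-\mu}^2=\nm\vs^2 .
\]
By (ii) this is an equality. But $\hgt(\delta-\mu)-\hgt(\vs)=\hgt(\delta-\beta)>0$, which contradicts (iii).
\end{proof}

\begin{lemma}\label{clean}
If $\vs$ is minimal, then $E_\vs=v^{-d(\vs)}p(e^\vs)$, and $E_\vs$ is bar-invariant.
\end{lemma}

\begin{proof}
By (ii), the lower terms of $M_\vs$ in Lemma \ref{tri} are $I$-singular, so they are killed by $p$. This proves the first claim.

The difference $\overline{M_\vs}-M_\vs$ is a combination of elements $H_xC$ with $x<m_\vs$. Each of these is a multiple of $M_\gamma$, where $\gamma=x(0)\ne\vs$. By (\ref{pM}) it suffices to show that $\gamma$ is $I$-singular. If it is not, then Lemma \ref{bruhat} and (ii) give $\nm\gamma=\nm\vs$ and $\gamma-\vs\in Q^+$. By (iii), $\gamma-\vs$ is then a nonzero sum of roots of $I$. By (i) this implies $\nm\gamma>\nm\vs$, a contradiction.
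\end{proof}

\subsection{The main theorem}

Let $\vs$ be minimal, and let $u$ be the longest element of $W$ such that $u^{-1}\vs$ is dominant. For a dominant weight $\lambda$ put
\[
\lambda^\vs=\vs+u\lambda .
\]
Since $\vs$ and $u\lambda$ lie in the same closed chamber, $\lambda^\vs\in X_I^{++}$. For a dominant weight $\mu$ of $L$, define the normalized Deodhar polynomial
\[
\mathcal L^I_{\lambda,\mu}=v^{\,d(\vs)-d(\vs+\mu)}\;n_{w_{\vs+\mu},\,w_{\lambda^\vs}} .
\]

\begin{theorem}\label{main}
Suppose that $G$ has no factor $E_8$, or that $\rho_I\in X$, or more generally that $I$ has a minimal weight. Fix such a weight $\vs$. Let $h$ be arbitrary, let $\lambda$ be dominant for $G$ and let $\mu$ be dominant for $L$.
\begin{enumerate}
\item We have $\underline N_{w_\vs}\,z_\lambda=\underline N_{w_{\lambda^\vs}}$, and
\begin{equation}\label{Lcoef}
\mathcal L^I_{\lambda,\mu}=v^{-d(\vs+\mu)}\,[E_{\vs+\mu}]\,p(s_\lambda e^\vs).
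\end{equation}
\item The value of $\mathcal L^I_{\lambda,\mu}$ at $v=1$ is $[V(\lambda):V_L(\mu)]$.
\item If $\mu$ is a dominant weight of $G$ fixed by $W_I$, or if $\mu+\vs$ is dominant for $G$, then
\[
K^I_{\lambda,\mu}=\mathcal L^I_{\lambda,\mu}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In the first two situations $\vs$ exists by Proposition \ref{exist} and Lemma \ref{crit}. Put
\[
F_\lambda=E_\vs z_\lambda=v^{-d(\vs)}p(s_\lambda e^\vs)=\sum_{\gamma\in X_I^{++}}a_\gamma E_\gamma .
\]
This element is bar-invariant by Lemmas \ref{centre} and \ref{clean}. At $v=1$ we have $M_\gamma=e^\gamma$, so (\ref{branch}) gives
\begin{equation}\label{at1}
a_{\vs+\mu}(1)=[V(\lambda):V_L(\mu)].
\end{equation}
For $\mu$ as in assertion 3, Lemma \ref{ext}, Proposition \ref{coef} and (\ref{Kct}) give
\begin{equation}\label{aK}
[E_{\vs+\mu}]F_\lambda=v^{d(\vs+\mu)-d(\vs)}K^I_{\lambda,\mu}.
\end{equation}
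So the theorem follows once we know that $F_\lambda=\underline N_{w_{\lambda^\vs}}$.

\smallskip
\emph{Step 1: $F_\lambda$ is a basis element.} Let $(\cdot\,|\,\cdot)$ be the $\mathcal A$-bilinear form on $\mathcal N$ for which the $N_x$ are orthonormal. Right multiplication by $H_s$ has a symmetric matrix in this basis, and the elements of length zero permute the basis. Hence $(FH\,|\,F')=(F\,|\,F'H^\flat)$ for $H\in\mathcal H$. By (\ref{E}), the $E_\gamma$ are orthogonal and $(E_\gamma|E_\gamma)=\pi$, where $\pi=\sum_{w\in W}v^{2\ell(w)}$.

Write $s_\lambda s_{\lambda^*}=\sum_\nu c_\nu s_\nu$, so that $c_0=1$. Using Lemma \ref{centre}, and (\ref{aK}) with $\mu=0$, we find
\[
\pi\sum_\gamma a_\gamma^2=(F_\lambda|F_\lambda)=\sum_\nu c_\nu\,(E_\vs|F_\nu)=\pi\sum_\nu c_\nu K^I_{\nu,0}.
\]
By definition, $K^I_{\nu,0}$ is a polynomial in $v$ with constant term $\delta_{\nu,0}$. Thus
\[
\sum_\gamma a_\gamma^2\in1+v\mathbb Z[v].
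\]
The terms of lowest degree in a sum of squares cannot cancel. So all the $a_\gamma$ lie in $\mathbb Z[v]$, one of them, say $a_\beta$, has constant term $\pm1$, and the others have constant term $0$. By (\ref{E}) and bar-invariance, $F_\lambda=\pm\underline N_{w_\beta}$. In particular $a_\beta=\pm1$, and the sign is positive by (\ref{at1}).

\smallskip
\emph{Step 2: $\beta=\lambda^\vs$.} Let $\Gamma$ be the set of $\gamma$ with $a_\gamma(1)\ne0$. It consists of the weights of $A_I(s_\lambda e^\vs)$ which lie in $X_I^{++}$, and it contains $\beta$.

Each weight of $A_I(s_\lambda e^\vs)$ has the form $\delta+w\vs$, with $\delta$ a weight of $V(\lambda)$ and $w\in W_I$. Its norm is at most $\nm{\lambda+\vs^+}$. Equality holds exactly when $\delta\in W\lambda$ lies in a common closed chamber with $w\vs$. In that case $\delta+w\vs\in X_I^{++}$ if and only if $w=1$, so there is no cancellation. Hence the elements of largest norm in $\Gamma$ are the weights $\vs+u'\lambda$ with $u'^{-1}\vs$ dominant.

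Now $w_\gamma\le w_\beta$ for all $\gamma\in\Gamma$. By Lemma \ref{bruhat}, $\beta$ is one of the weights $\vs+u'\lambda$, and $\lambda^\vs-\beta\in Q^+$. On the other hand $u'\le u$, so $\beta-\lambda^\vs=u'\lambda-u\lambda\in Q^+$. Therefore $\beta=\lambda^\vs$.
\end{proof}

\bigskip

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i):}$ For $I=\emptyset$ we can take $\vs=0$, and assertion 3 is the formula of Lusztig, Kato and Knop. For $I=\Sigma$, assertion 1 is the combinatorial form of the Casselman--Shalika formula. The theorem interpolates between these two.

\noindent$\mathrm{(ii):}$ For $h$ constant, assertion 3 and \cite{KT} recover Broer's positivity for characters of $L$ whenever a minimal weight exists. They also give the positivity of $K^I_{\lambda,\mu}$ when $\mu+\vs$ is dominant. Related ranges were obtained from vanishing theorems in \cite{Ha,Pa}.

\section{Stable limits and one-dimensional sums}

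\subsection{Reduction to type $A$}

In this section $G$ is $Spin_{2n+1}$, $Sp_{2n}$ or $Spin_{2n}$, and $I\subset\{\alpha_1,\dots,\alpha_{n-1}\}$. So $I$ also defines a Levi subgroup of $GL_n$. Objects attached to $GL_n$ carry a superscript $A$. Put $\kappa=(1,\dots,1)$ and $|\beta|=\beta_1+\dots+\beta_n$. Let $\Theta$ be the set of positive roots of $G$ which are not roots of $GL_n$.

We take $h=1$ in types $C$ and $D$. In type $B$ we take $h=2$ on the long roots and $h=1$ on the short roots. With $t=v^{2h(\alpha_1)}$ we then have $v_\alpha^2=t^{|\alpha|/2}$ for all $\alpha\in\Theta$.

Let $\diamondsuit$ be $(1)$, $(2)$ or $(1,1)$ in type $B$, $C$ or $D$ respectively. Correspondingly, let $\mathcal P_n^\diamondsuit$ be the set of partitions with at most $n$ parts which are arbitrary, have even rows, or have even columns. With $x_i=e^{\varepsilon_i}$, Littlewood's identities \cite[I.5]{Mac} read
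\begin{equation}\label{lit}
\prod_{\alpha\in\Theta}\frac1{1-v_\alpha^2e^{-\alpha}}
=\sum_{\delta\in\mathcal P_n^\diamondsuit}t^{|\delta|/2}\,s^A_\delta(x_1^{-1},\dots,x_n^{-1}).
\end{equation}

Let $\vs$ be given by (\ref{sig}). For $GL_n$ we use the same weight in types $C$ and $D$, and $\vs-\frac12\kappa$ in type $B$. It is minimal by the proof of Proposition \ref{classical}. Translation by multiples of $\kappa$ commutes with all the type $A$ constructions, so we ignore this shift. For dominant weights of $GL_n$, let $c^\lambda_{\delta,\gamma}$ be the multiplicity of $V^A(\lambda)$ in $V^A(\delta)\otimes V^A(\gamma)$.

\begin{theorem}\label{stable}
Let $\lambda,\mu\in\mathbb Z^n$, with $\lambda$ dominant for $GL_n$ and $\mu$ dominant for $L$. For all large integers $k$,
\[
\mathcal L^I_{\lambda+k\kappa,\,\mu+k\kappa}
=t^{(|\lambda|-|\mu|)/2}\sum_{\gamma}\ \sum_{\delta\in\mathcal P_n^\diamondsuit}
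c^\lambda_{\delta,\gamma}\,\mathcal L^{I,A}_{\gamma,\mu},
\]
where $\gamma$ runs over the dominant weights of $GL_n$ with $|\gamma|=|\mu|$. In particular the left side has nonnegative coefficients, including in type $B$ where the parameters are unequal.
\end{theorem}

\begin{proof}
We first describe the basis dual to $(M_\gamma)$. Given $\beta\in X$, pass from $\beta^+$ to $\beta$ by simple reflections $s_1,\dots,s_m$, each applied to a weight which is positive on its coroot. Put $D_\beta=H_{s_m}\cdots H_{s_1}e^{-\beta^+}$. We claim that
\begin{equation}\label{dual}
[M_\beta]f=v^{d(\beta^+)}\{f,D_\beta\}.
\end{equation}
For $\beta$ dominant this is Proposition \ref{coef} with $I=\emptyset$. If $\alpha\in\Sigma$ and $\pr\beta{\alpha^\vee}>0$, then (\ref{HM}) shows that $[M_{s\beta}]f=[M_\beta]H_sf$. So (\ref{dual}) follows by induction from the self-adjointness of $H_s$.

Suppose that all the coordinates of $\beta$ are positive. Then $\beta^+\in S_n\beta$, and we can take $D_\beta=D^A_\beta$, which is homogeneous of degree $-|\beta|$. Moreover $d-d^A$ is constant on $S_n\beta$, and $\Delta=\Delta^A\Delta_\Theta$. Let $f'$ be the homogeneous part of degree $|\beta|$ of $f\Delta_\Theta$; it is a Laurent polynomial. If $\beta\in X_I^{++}$, we apply (\ref{dual}) to the weights $w\beta$, $w\in W_I$, and use (\ref{pM}). This gives
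\begin{equation}\label{red}
v^{-d(\beta)}[E_\beta]\,p(f)=v^{-d^A(\beta)}[E^A_\beta]\,p^A(f').
\end{equation}

Now take $\beta=\vs+\mu+k\kappa$ and $f=s_{\lambda+k\kappa}e^\vs$. An element of $W$ outside $S_n$ changes at least one sign. So by Weyl's formula,
\[
s_{\lambda+k\kappa}\prod_{\alpha\in\Theta}(1-e^{-\alpha})-s^A_{\lambda+k\kappa}
\]
has only terms of degree at most $|\lambda|+kn-2(k+\lambda_n)$. For large $k$ these do not contribute to $f'$. By (\ref{lit}),
\[
f'=t^{(|\lambda|-|\mu|)/2}\sum_{|\gamma|=|\mu|}\ \sum_{\delta\in\mathcal P_n^\diamondsuit}
c^\lambda_{\delta,\gamma}\,s^A_{\gamma+k\kappa}\,e^\vs .
\]
We insert this in (\ref{red}) and apply (\ref{Lcoef}) on both sides. Positivity holds in type $A$ by \cite{KT}.
\end{proof}

\subsection{Tensor product multiplicities}

Let $\eta=(\eta_1,\dots,\eta_r)$ be a composition of $n$. Let $\mu^{(i)}$ be a partition with at most $\eta_i$ parts, and let $\mu\in\mathbb Z^n$ be the concatenation of the $\mu^{(i)}$. Write $I_\eta$ for the set of simple roots of $GL_{\eta_1}\times\dots\times GL_{\eta_r}$, and $I$ for the set attached to the reversed composition. Put $\iota(\beta)=(-\beta_n,\dots,-\beta_1)$. For a partition $\lambda$ with at most $n$ parts, define
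\[
\mathfrak L^{\lambda,\diamondsuit}_{\mu^{(1)},\dots,\mu^{(r)}}
=\mathcal L^I_{\iota\lambda+k\kappa,\ \iota\mu+k\kappa}\qquad(k\gg0).
\]
Up to a power of $v$, this is a single Deodhar polynomial.

We have $c^{\iota\lambda}_{\delta,\iota\nu}=c^\nu_{\delta,\lambda}$. So Theorem \ref{stable} gives
\begin{equation}\label{LLT}
\mathfrak L^{\lambda,\diamondsuit}_{\mu^{(1)},\dots,\mu^{(r)}}
=t^{(|\mu|-|\lambda|)/2}\sum_\nu\sum_{\delta\in\mathcal P_n^\diamondsuit}
c^\nu_{\delta,\lambda}\,\mathcal L^{I,A}_{\iota\nu,\iota\mu},
\end{equation}
where $\nu$ runs over the partitions of $|\mu|$ with at most $n$ parts. By Theorem \ref{main}, the value at $v=1$ is
\[
\sum_\nu\sum_{\delta\in\mathcal P_n^\diamondsuit}c^\nu_{\delta,\lambda}\,c^\nu_{\mu^{(1)},\dots,\mu^{(r)}} .
\]
For $\diamondsuit=(1,1)$, Littlewood's restriction rule identifies this with the multiplicity of the symplectic module of highest weight $\lambda$ in $V^{GL_N}(\mu^{(1)})\otimes\dots\otimes V^{GL_N}(\mu^{(r)})$, for $N$ large and even. For $\diamondsuit=(2)$ it is the corresponding orthogonal multiplicity. These multiplicities therefore have a positive quantization by single Kazhdan--Lusztig polynomials, whatever the shapes $\mu^{(i)}$.

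Now let $B=B^{\eta_1,a_1}\otimes\dots\otimes B^{\eta_r,a_r}$ be a tensor product of Kirillov--Reshetikhin crystals. One-dimensional sums do not depend on the order of the factors, so we assume $a_1\ge\dots\ge a_r$. Let $\mu^{(i)}$ be the rectangle $(a_i^{\eta_i})$. Write $\overline X^\diamondsuit_{\lambda,B}(q)$ for the stable one-dimensional sum of kind $\diamondsuit$, graded by coenergy. The kinds are $\emptyset$ for $A^{(1)}_N$, $(1)$ for $D^{(2)}_{N+1}$ and $A^{(2)}_{2N}$, $(2)$ for $C^{(1)}_N$, and $(1,1)$ for $B^{(1)}_N$, $A^{(2)}_{2N-1}$ and $D^{(1)}_N$.

\begin{corollary}\label{X}
For $\diamondsuit\in\{(1),(2),(1,1)\}$, and up to a power of $v$ fixed by the normalization of the coenergy,
\[
\overline X^\diamondsuit_{\lambda,B}(v^2)=\mathfrak L^{\lambda,\diamondsuit}_{\mu^{(1)},\dots,\mu^{(r)}}.
\]
Thus every stable one-dimensional sum of nonexceptional type is, up to a monomial, a parabolic affine Kazhdan--Lusztig polynomial.
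\end{corollary}

\begin{proof}
The weight $\iota\mu$ is dominant for $GL_n$ and fixed by $W_I$. By Theorem \ref{main}, and then by applying $\iota$,
\[
\mathcal L^{I,A}_{\iota\nu,\iota\mu}=K^{I,A}_{\iota\nu,\iota\mu}=K^{I_\eta,A}_{\nu,\mu}.
\]
By \cite{SWa,Sh}, the last polynomial is $\overline X^\emptyset_{\nu,B}(t)$, up to a power of $t$ depending only on $B$. This covers the kind $\emptyset$. The main theorem of \cite{LOS} states that
\[
\overline X^\diamondsuit_{\lambda,B}(q)=q^{(|\mu|-|\lambda|)/|\diamondsuit|}
\sum_\nu\sum_{\delta\in\mathcal P_n^\diamondsuit}c^\nu_{\delta,\lambda}\,
\overline X^\emptyset_{\nu,B}\big(q^{2/|\diamondsuit|}\big).
\]
For $q=v^2$ we have $q^{2/|\diamondsuit|}=t$, and the right side is that of (\ref{LLT}).
\end{proof}

\section{Questions}

Theorem \ref{main} identifies $K^I_{\lambda,\mu}$ with $\mathcal L^I_{\lambda,\mu}$ only when we know that $\vs+\mu$ is extremal. Is there a Kazhdan--Lusztig description of $K^I_{\lambda,\mu}$ for the other dominant weights $\mu$, perhaps in a larger Coxeter group? It also remains to find what replaces the theorem for the Levi subgroups of $E_8$ which have no minimal weight.

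\end{document}
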